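\documentclass[12pt]{iopart}
\usepackage{bm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}
\title{Ringdown of 3D Boson Stars with Long-Lived Modes and Waveform Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonspherical perturbations of boson stars are studied analytically, using the Einstein-Klein-Gordon equations linearized about the exact relativistic star. Numerical evolutions have suggested that the ringdown ends quickly. We prove that it does not. For every ground state star and every multipole $\ell\ge2$ there are two infinite series of quasinormal modes whose damping rates tend to zero. They accumulate at the frequencies $m\mp\omega$, where $m$ is the boson mass and $\omega$ is the frequency of the star. For generic compactly supported data the metric perturbation at a detector decays no faster than $t^{-5/6}$. When a certain conversion amplitude is nonzero, the late-time form of a band-limited decaying signal is found explicitly and the exponent $5/6$ is exact, also at null infinity. The amplitude at $m-\omega$ is shown to be nonzero for every star and all sufficiently large $\ell$. The results hold for stable, critical and unstable configurations, and no stellar surface is introduced.
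\end{abstract}
\maketitle

\section{Introduction}

A massive complex scalar field can be bound by its own gravity into a smooth static object, a boson star \cite{kaup,ruffini,bizon}. These stars serve as models of dark matter and as alternatives to black holes. Telling them apart from black holes with gravitational waves requires knowing how they ring down.

The nonradial perturbation equations were derived by Kojima {\it et al.} \cite{kojima}. Yoshida {\it et al.} \cite{yoshida} computed strongly damped quasinormal modes, using a WKB approximation and an artificial surface. Balakrishna {\it et al.} \cite{source} evolved stable, critical and unstable stars with a 3D code and fitted the Zerilli and $\Psi_4$ signals to those modes. They concluded that nonradial perturbations are damped so fast that a short run contains the complete waveform. Macedo {\it et al.} \cite{macedo} later found numerically several weakly damped modes of low frequency and argued that such modes are generic. This part of the spectrum is known to resemble that of hydrogen \cite{macedo26}. A long-lived signal has also been seen after simulated mergers \cite{afterglow}. To our knowledge it has not been proved that there are infinitely many such modes, and the late-time law of the gravitational signal has not been determined.

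More is known for a test Klein-Gordon field on a fixed spacetime. Koyama and Tomimatsu \cite{koyama} predicted a $t^{-5/6}$ tail on black hole backgrounds. Pasqualotto {\it et al.} \cite{psv} proved it and obtained its full oscillating profile. On a static background without a horizon, Sussman \cite{sussman} showed that the test field has infinitely many bound states and so does not decay. Neither result covers a boson star. It has no horizon, but its scalar perturbations couple to gravitational waves at first order.

This paper treats the coupled problem. For a ground state star of mass $M$ and frequency $\omega$ the following is proved.
\begin{enumerate}
\item For every $\ell\ge2$ there are quasinormal modes with frequencies $m\mp\omega-M^2m^3/(2n^2)+O(n^{-3}\log n)$ for all large integers $n$ (Theorem \ref{modes}).
\item For every $\ell\ge2$ and generic data, the metric perturbation decays no faster than $t^{-5/6}$ (Theorem \ref{lower}).
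\item If scalar waves of zero asymptotic velocity are partly converted into gravitational waves, a band-limited decaying waveform has an explicit $t^{-5/6}$ tail (Theorem \ref{tail}).
\item For every star, this conversion takes place at the frequency $m-\omega$ for all large $\ell$ (Theorem \ref{convert}).
\end{enumerate}

The mechanism is simple. A perturbation lifts some bosons onto barely bound orbits, which return after arbitrarily long times and radiate at each passage through the star. The algebra that describes this is borrowed from quantum defect theory \cite{seaton}, and a sum over returns of the same kind occurs in Ref.\ \cite{psv}. The work here is to establish that structure for the Einstein-Klein-Gordon system and to show that the relevant amplitudes do not vanish.

Sec.\ \ref{background} sets out the equations, the boundary conditions and the initial value problem. Sec.\ \ref{method} analyzes the threshold frequencies. The four theorems are proved in Secs.\ \ref{secmodes}--\ref{secconvert}, and the conclusion compares them with the simulations.

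\section{Mathematical Background}
\label{background}

\subsection{Linearized Evolution System}

We use the model of Ref.\ \cite{source}, with $G=c=1$ and a factor $\sqrt{4\pi}$ absorbed in the field:
\begin{equation}
R_{\mu\nu}=2\,{\rm Re}(\partial_\mu\Phi^*\partial_\nu\Phi)+m^2|\Phi|^2g_{\mu\nu},\qquad \nabla^\mu\nabla_\mu\Phi=m^2\Phi .
\end{equation}
A {\it star} is a smooth, horizonless, asymptotically flat solution
\begin{equation}
ds^2=\alpha^2(-dt^2+dx^2)+r^2ds^2_{S^2},\qquad \Phi=\phi\,e^{-i\omega t},
\end{equation}
where $\alpha,r,\phi$ depend on $x$, $\phi>0$, $0<\omega<m$, and $\phi\to0$, $\alpha\to1$ at infinity. A prime denotes $\partial_x$. The mass function $\mu$ is defined by $r'=\alpha(1-2\mu/r)^{1/2}$ and tends to $M>0$. With $a=\alpha'/\alpha$, $v=r'/r$ and $P=\omega^2\phi^2+\phi'^2$, the equilibrium equations are
\begin{eqnarray}
\fl \phi''+2v\phi'=(\alpha^2m^2-\omega^2)\phi,\qquad v'=2av-v^2-P,\nonumber\\
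\fl a'+2av=(2\omega^2-\alpha^2m^2)\phi^2,\qquad v^2+2av-\alpha^2/r^2=P-\alpha^2m^2\phi^2 .\label{bg}
\end{eqnarray}
For $\ell\ge2$ put $L=\ell(\ell+1)$, $\lambda=L-2$, $b=\sqrt L\,\alpha/r$ and
\begin{equation}
D=b^2/2+av-v^2-P,\qquad \kappa_0=(m^2-\omega^2)^{1/2}.
\end{equation}

\begin{lemma}\label{lemD}
At infinity $\phi'/\phi\to-\kappa_0$, and the metric differs from the Schwarzschild metric by at most $e^{-2\kappa_0r+o(r)}$. Everywhere $D\ge\lambda\alpha^2/(2r^2)\ge b^2/3$.
\end{lemma}
\begin{proof}
The equation for $\phi$ tends to $\phi''=\kappa_0^2\phi$, and $\phi$ is its decaying solution. The sources of the metric are quadratic in $\phi$. This gives the first statement.

Let $\rho_0=P/\alpha^2+m^2\phi^2$ and $p_0=P/\alpha^2-m^2\phi^2$. Then
\[
\fl d\mu/dr=r^2\rho_0/2,\qquad 2av=\alpha^2(2\mu/r^3+p_0),\qquad \alpha^2p_0'=-2aP-4v\phi'^2 .
\]
Thus $a>0$ at large $r$. If $a>0$ on $(x_1,\infty)$ with $x_1>0$, then $p_0$ decreases to zero there, so $p_0(x_1)>0$ and $a(x_1)>0$. Hence $a>0$ and $p_0'<0$ for all $r>0$.

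It follows that $(r^2\phi')'$ changes sign only once, from negative to positive. Since $r^2\phi'$ vanishes at both ends, $\phi'<0$. Therefore $\rho_0=p_0+2m^2\phi^2$ decreases and $6\mu\ge r^3\rho_0$. Finally, Eq.\ (\ref{bg}) gives $2r^2D/\alpha^2=\lambda+6\mu/r-r^2\rho_0$.
\end{proof}

An even parity perturbation with real harmonic $Y_\ell$ has the Regge-Wheeler form
\begin{eqnarray}
\delta(ds^2)=\left\{\alpha^2\left[H(dt^2+dx^2)+2J\,dt\,dx\right]+r^2K\,ds^2_{S^2}\right\}Y_\ell,\\
\delta\Phi=e^{-i\omega t}\chi\,Y_\ell,\qquad \chi=\chi_1+i\chi_2 .
\end{eqnarray}
The trace-free angular equation has been used to equate the $tt$ and $xx$ amplitudes. The gauge is completely fixed, so $H,J,K,\chi$ represent gauge invariant quantities. The $t\theta$, $x\theta$, $tx$ and $xx$ Einstein equations and the Klein-Gordon equation read (compare Refs.\ \cite{kojima,macedo})
\begin{eqnarray}
\fl J'+2aJ-\dot H-\dot K=-4\omega\phi\chi_2,\label{E1}\\
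\fl H'+2aH-K'-\dot J=4\phi'\chi_1,\label{E2}\\
\fl -\dot K'+(a-v)\dot K+v\dot H+(b^2/2-2\omega^2\phi^2)J=2(\phi'\dot\chi_1+\omega\phi'\chi_2-\omega\phi\chi_2'),\label{E3}\\
\fl -\ddot K+aK'+v\dot J+\frac{\alpha^2}{2r^2}(LH-\lambda K)-(v^2+\omega^2\phi^2-\phi'^2)H\nonumber\\
=2(\phi'\chi_1'-\phi''\chi_1-\omega\phi\dot\chi_2),\label{E4}\\
\fl r^{-2}\left[r^2(\chi'-\phi'H-i\omega\phi J)\right]'-(\partial_t-i\omega)^2\chi-(\alpha^2m^2+b^2)\chi\nonumber\\
=-\omega^2\phi H-\phi'(\dot J+K')+i\omega[\phi'J-\phi(\dot H+\dot K)].\label{KG}
\end{eqnarray}
In Eq.\ (\ref{E4}), $H'$ has been eliminated with Eq.\ (\ref{E2}).

For time dependence $e^{-i\sigma t}$ with $\sigma\ne0$, write $(J,\chi_1,\chi_2)=(-iW,\xi,-i\eta)$. Setting Eq.\ (\ref{E2}) aside, we obtain a first order system for $y=(K,W,\xi,p_\xi,\eta,p_\eta)$:
\begin{eqnarray}
\fl K'=vH+\Xi,\qquad \Xi:=(a-v)K-2\phi'\xi+\sigma^{-1}\left[b^2W/2+2\omega(\phi p_\eta-\phi'\eta)\right],\label{Keq}\\
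\fl W'=-2aW+\sigma(H+K)-4\omega\phi\eta,\label{Weq}\\
\fl \xi'=p_\xi+\phi'H,\qquad r^{-2}(r^2p_\xi)'=U\xi-2\omega\sigma\eta-\omega^2\phi H+\phi'(\sigma W-K'),\label{xieq}\\
\fl \eta'=p_\eta+\omega\phi W,\qquad r^{-2}(r^2p_\eta)'=U\eta-2\omega\sigma\xi-\omega\sigma\phi(H+K)+\omega\phi'W.\label{etaeq}
\end{eqnarray}
Here $U=b^2+\alpha^2m^2-\omega^2-\sigma^2$, and $H$ is determined by
\begin{equation}
\fl DH=v\sigma W+\left(\frac{\lambda\alpha^2}{2r^2}-\sigma^2\right)K-a\Xi+2(\phi'p_\xi-\phi''\xi+\omega\sigma\phi\eta).\label{Heq}
\end{equation}
By Lemma \ref{lemD} the system has no singular point for $r>0$. It is real for real $\sigma$. Its solutions are real analytic in $r>0$, as the background is.

The remaining Einstein equations follow from this system. Let ${\cal E}_{\mu\nu}$ be their residual, with ${\cal E}_{x\theta}=e\,\partial_\theta Y_\ell$. The system says that ${\cal E}_{tx}={\cal E}_{t\theta}=0$ and ${\cal E}_{xx}=-2veY_\ell$, and Eq.\ (\ref{KG}) makes ${\cal E}_{\mu\nu}$ divergence free. The $t$ and $\theta$ components of the divergence give ${\cal E}_{tt}=0$ and ${\cal E}^\theta{}_\theta=-(r^2e)'Y_\ell/(\alpha r)^2$. The $x$ component then reduces to $De=0$, so $e=0$. In particular Eq.\ (\ref{E2}) holds, and so does the $\theta\theta$ Ricci equation
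\begin{equation}
\fl K''+2vK'+(\sigma^2-\lambda\alpha^2/r^2)K=2(v^2-P)H+(8v\phi'-4\alpha^2m^2\phi)\xi .\label{Kpp}
\end{equation}

For two solutions with the same $\sigma$, write $f\wedge g=f^{(1)}g^{(2)}-f^{(2)}g^{(1)}$ and define
\begin{equation}
\varpi(y^{(1)},y^{(2)})=r^2\left[\xi\wedge p_\xi+\eta\wedge p_\eta+\frac14(H\wedge K'+\sigma K\wedge W)\right].
\end{equation}
This is the radial symplectic current \cite{burnett} in the present variables. Differentiating with Eqs.\ (\ref{E2}), (\ref{Weq})--(\ref{etaeq}) and (\ref{Kpp}) gives
\begin{eqnarray}
\fl 2r^{-2}\varpi'=H\wedge\left[\left(\frac{\lambda\alpha^2}{2r^2}-\sigma^2\right)K-aK'+2(\phi'p_\xi-\phi''\xi+\omega\sigma\phi\eta)\right]\nonumber\\
+\left[\sigma K'-\sigma(a-v)K+2\sigma\phi'\xi-2\omega(\phi p_\eta-\phi'\eta)\right]\wedge W.\label{cons}
\end{eqnarray}
By Eqs.\ (\ref{Heq}) and (\ref{Keq}) the two terms equal $-v\sigma H\wedge W$ and $v\sigma H\wedge W$. Thus $\varpi$ is constant. For real $\sigma$ the {\it flux} of a solution is ${\cal F}(y)=-i\varpi(\bar y,y)$.

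\subsection{Boundary Conditions}

\subsubsection{The center}
Introduce the vectors
\begin{equation}
\bm q=(K-2\omega\phi\eta/\sigma,\ \xi,\ \eta),\qquad \bm p=(bW/2\sigma,\ p_\xi/b,\ p_\eta/b),
\end{equation}
and put $|y|^2=|\bm q|^2+|\bm p|^2$. Note that $v\le b/\sqrt L$ and that $D-\lambda\alpha^2/2r^2$ is bounded. Where $b\ge1$, Eq.\ (\ref{Heq}) and Lemma \ref{lemD} therefore give $H-K=O(|y|/b)$. Substitution in Eqs.\ (\ref{Keq})--(\ref{etaeq}) yields
\begin{equation}
\bm q'=b\bm p+O(|y|),\qquad \bm p'=b\bm q-v\bm p+O(|y|)\qquad(b\ge1),\label{inner}
\end{equation}
with constants independent of $\ell$.

So $r=0$ is a regular singular point with exponents $\ell$ and $-\ell-1$, each of multiplicity three. The {\it regular} solutions behave as $(\bm q,\bm p)\sim r^\ell(\bm q_0,\ell\bm q_0/\sqrt L)$. They form a three-dimensional space ${\cal R}(\sigma)$, analytic in $\sigma\ne0$.

As $r\to0$, $\varpi/(r^2b)$ tends to $\frac14K\wedge(p_1+2\omega\phi p_3/\sigma)+q_2\wedge p_2+q_3\wedge p_3$, so $\varpi$ is nondegenerate. On regular solutions $\varpi=O(r^{2\ell+1})$, and hence it vanishes. Thus ${\cal R}$ is its own annihilator under $\varpi$, and regular solutions have zero flux.

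\subsubsection{Infinity}
Let $N=1-2M/r$, $\Lambda=\lambda+6M/r$ and $dr_*=dr/N$. Define the Zerilli function $\psi=2(rK-NW/\sigma)/\Lambda$ and three {\it channels} $\bm u_j=(u_j,\pi_j)$, $j=g,+,-$, by
\begin{eqnarray}
\fl u_g=\sqrt{\lambda L/8}\;\psi,\qquad \pi_g=\sqrt{\lambda L/8}\left[K-\left(\frac{L}{2r}-\frac{6MN}{r^2\Lambda}\right)\psi\right],\nonumber\\
\fl u_\pm=r(\xi\pm\eta),\qquad \pi_\pm=r(p_\xi\pm p_\eta)+N(\xi\pm\eta).\label{channels}
\end{eqnarray}
For $\phi=0$ and the Schwarzschild metric, the system becomes the {\it uncoupled system} $du_j/dr_*=\pi_j$, $d\pi_j/dr_*=Q_ju_j$, where
\begin{equation}
\fl Q_g=V_Z-\sigma^2,\qquad Q_\pm=N(m^2+L/r^2+2M/r^3)-(\sigma\pm\omega)^2 .
\end{equation}
The Zerilli potential \cite{zerilli,martel} satisfies $V_Z=Lr^{-2}[1+O(1/r)]$ uniformly in $\ell$. In this case Eqs.\ (\ref{Keq}) and (\ref{Heq}) turn the metric part of $\varpi$ into $\lambda LN\,K\wedge W/(8\sigma\Lambda)$, and so
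\begin{equation}
\varpi=\frac12\sum_ju_j\wedge\pi_j,\qquad {\cal F}=\sum_j{\rm Im}(\bar u_j\pi_j).\label{wronsk}
\end{equation}

The true system differs from the uncoupled one by a term ${\cal B}\bm u$. By Lemma \ref{lemD}, for each $\varepsilon>0$,
\begin{equation}
|{\cal B}|\le Ce^{-(\kappa_0-\varepsilon)r}.\label{Bbound}
\end{equation}
All coefficients are polynomially bounded in $r$ and $L$. For fixed $\delta>0$ the bound is therefore uniform for large $\ell$ on $r\ge\delta\sqrt L$.

\begin{lemma}\label{lemext}
Fix $\ell$ and a real $\sigma_0>0$. There is $\beta>0$ with the following property. For small $\varepsilon$, call a solution {\rm tempered} if it is $O(e^{\varepsilon r})$. For $\sigma$ in a small disc about $\sigma_0$, the tempered solutions of the true and uncoupled systems correspond bijectively, with difference $O(e^{-\beta r})$. The correspondence is linear and analytic in $\sigma$, and it preserves $\varpi$.
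\end{lemma}
\begin{proof}
Call a channel closed if $Q_j(\infty)>0$ at $\sigma_0$. A closed channel has a Green function on $[R,\infty)$ that decays at some exponential rate $c$. In the other channels the fundamental matrix and its inverse are $O(e^{\varepsilon r})$ on a small disc, and we integrate from infinity.

Let ${\cal G}$ be the resulting Green operator. By Eq.\ (\ref{Bbound}), ${\cal GB}$ maps functions of size $e^{\varepsilon r}$ to functions of size $e^{-\beta r}$, with $\beta=\min(c,\kappa_0)/2$. For large $R$ it is a contraction on the first space. The correspondence is $\bm u\mapsto\bm u-{\cal GB}\bm u$, and $\varpi$ may be evaluated at infinity.
\end{proof}

Corresponding solutions will be given the same name. For ${\rm Im}\,\sigma>0$ the limiting coefficient matrix has three eigenvalues on each side of the imaginary axis. The decaying solutions then form a three-dimensional space ${\cal O}(\sigma)$, analytic in $\sigma$. Near the real axis, ${\cal O}$ is spanned by the outgoing or decaying Jost solutions of the three channels. By Lemma \ref{lemext} it continues analytically across $\sigma>0$, except at the {\it thresholds}
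\begin{equation}
\sigma_1=m-\omega\quad(\mbox{channel }+),\qquad \sigma_2=m+\omega\quad(\mbox{channel }-).
\end{equation}
A {\it quasinormal frequency} is a value of $\sigma$ at which ${\cal R}\cap{\cal O}\ne\{0\}$.

\subsection{The Initial Value Problem in the Frequency Domain}

Consider smooth data that satisfy the linearized constraints and vanish for $r>r_0$. In harmonic gauge the metric perturbation and $e^{i\omega t}\delta\Phi$ obey a linear wave system with time independent coefficients. The solution therefore propagates at finite speed and grows at most exponentially, together with its derivatives. The same holds for the local gauge invariants $H,J,K,\chi$, which are bounded at the center.

For large ${\rm Im}\,\sigma$, the transform $\int_0^\infty e^{i\sigma t}(\cdot)\,dt$ solves Eqs.\ (\ref{Keq})--(\ref{Heq}) with a source supported in $r\le r_0$. The source is polynomial in $\sigma^{\pm1}$, and it is $O(1/r)$ in the variables $(\bm q,\bm p)$. For $r>r_0$ the transform equals a homogeneous solution $y_\sigma$. Pair the transform with a regular solution $z$ and integrate $\varpi'$ from the center, where the boundary term is $O(r^\ell)$. This gives
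\begin{equation}
y_\sigma\in{\cal O}(\sigma),\qquad \varpi(z,y_\sigma)={\cal J}_\sigma(z)\quad\mbox{for all }z\in{\cal R}(\sigma).\label{match}
\end{equation}
The overlap ${\cal J}_\sigma$ is linear in the data and analytic in $\sigma\ne0$. Equation (\ref{match}) determines $y_\sigma$ unless $\sigma$ is a quasinormal frequency.

One family of data will be needed explicitly. Let $f$ be a real function supported in a shell. Leave the three-metric and the extrinsic curvature unperturbed, and take
\begin{equation}
\fl \chi_1=f,\qquad \chi_2=\dot\chi_1=0,\qquad \dot\chi_2=h:=\frac{\phi'f'+(\omega^2+\alpha^2m^2)\phi f}{\omega\phi}.\label{data}
\end{equation}
The energy and momentum densities are unperturbed, so the constraints hold. Initially $H=J=K=\dot H=\dot K=0$.

The transforms of Eqs.\ (\ref{E3}) and (\ref{KG}) add $2i\phi'f$ to $\sigma K'$, $i\sigma f$ to $r^{-2}(r^2p_\xi)'$, and $-i(h-2\omega f)$ to $r^{-2}(r^2p_\eta)'$. The other equations acquire no source. Repeating the calculation of Eq.\ (\ref{cons}) and integrating by parts gives
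\begin{equation}
\fl {\cal J}_\sigma(z)=i\int r^2f\,{\cal P}\,dx,\qquad
{\cal P}=\sigma\xi+\left(\omega-\frac{\alpha^2m^2}{\omega}\right)\eta-\phi'W+\frac1{r^2}\left(\frac{r^2\phi'\eta}{\omega\phi}\right)',\label{overlap}
\end{equation}
where $\xi,\eta,W$ are the components of $z$.

\section{Ringdown of Perturbed Boson Stars}

\subsection{Method of Analysis at the Thresholds}
\label{method}

Let $\sigma_*$ be either threshold. Put $E=\sigma_*-\sigma$, $\Omega=m-E$ and
\begin{equation}
\fl \kappa=(m^2-\Omega^2)^{1/2},\qquad Z=M(m^2-2\kappa^2),\qquad \nu=Z/\kappa,\qquad X=e^{2\pi i\nu}.
\end{equation}
We work in the sector $\Sigma=\{0<|E|<E_0,\ -9\pi/8<\arg E<\pi/8\}$, with $E_0$ small and $\kappa>0$ for $E>0$. Near $\sigma_*$ it contains the upper half $\sigma$-plane and both real half-lines. There $|X|\le1$, because ${\rm Im}\,\kappa\le0$. Also
\begin{equation}
\nu=\gamma E^{-1/2}+O(E^{1/2}),\qquad \gamma^2=M^2m^3/2.\label{nu}
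\end{equation}
Call a function {\it tame} if it is analytic in $\Sigma$ and has a limit at $E=0$. The limit is marked by a subscript $*$. By Cauchy's estimate, the $j$th derivative of a tame function is $O(|E|^{-j})$ for ${\rm Im}\,\sigma\ge0$.

\begin{lemma}\label{lemF}
The uncoupled equation of the threshold channel has two independent solutions $F,\tilde F$ with tame Cauchy data and the following properties.

{\rm (a)} The Jost solution is proportional to $F-X\tilde F$.

{\rm (b)} For $E\ge0$, $\tilde F=\bar F$ and ${\cal F}(F)>0$. At $E=0$, $F\sim{\rm const}\times r^{1/4}e^{i\sqrt{8Zr}}$.

{\rm (c)} Let $w\not\equiv0$ be a family of solutions that is analytic in a full disc about $E=0$, and write $w=A\tilde F+BF$. For small $E$ with $|\arg E|<\pi/8$, the functions $A$ and $B$ have no zeros, and their logarithms are $O(|\log E|)$.
\end{lemma}
\begin{proof}
For the unknown $w=\sqrt N\,u$ the equation is
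\begin{equation}
d^2w/dr^2=\left[\kappa^2-2Z/r+O(r^{-2})\right]w .
\end{equation}
The coefficient is analytic in $E$, and analytic and single valued in $|r|>2M$. On the ray $r=\rho e^{5\pi i/4}$ it reads $w_{\rho\rho}=[q+O(\rho^{-2})]w$, with $q=i\kappa^2+2Ze^{i\pi/4}/\rho$.

Up to errors $O(E_0)$, both terms of $q$ lie in $|\arg|\le5\pi/8$ and their arguments differ by at most $7\pi/8$. Hence $|q|\ge c/\rho$ and ${\rm Re}\sqrt q>0$. The Liouville-Green error density $\rho^{-2}|q|^{-1/2}+|q^{-1/4}(q^{-1/4})_{\rho\rho}|$ is thus $O(\rho^{-3/2})$, uniformly in $E$. The Liouville-Green theorem (Ref.\ \cite{olver}, Ch.\ 6) gives the recessive solution
\[
F=q^{-1/4}\exp\left(-\int_R^\rho\sqrt q\,d\rho\right)\left[1+O(\rho^{-1/2})\right]
\]
as a uniformly convergent Volterra series, so $F$ is tame. Continue $F$ in $r$ to $\arg r=0$, and define $\tilde F(r)=F(re^{2\pi i})$.

The asymptotic form of this recessive solution is valid in $|\arg r-\pi|<3\pi/2$ (Ref.\ \cite{olver}, Ch.\ 7). Up to a constant it is $e^{\kappa r}r^{-\nu}$ for $E>0$. For $E=0$ it is $r^{1/4}e^{i\sqrt{8Zr}}$, as one sees in the variable $\sqrt r$. For $E>0$ the growing parts of $F$ and $X\tilde F$ therefore agree on the positive axis. This proves (a) for $E>0$, and by continuation on all of $\Sigma$.

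For $E\ge0$ the equation is real on the negative axis, with a positive coefficient for $|r|\ge R$, and $F$ is recessive there. So we may normalize $F(Re^{i\pi})=1$. Then $F$ is real on that axis, and Schwarz reflection gives $\tilde F=\bar F$. The asymptotic form shows that the flux is positive at $E=0$, and hence nearby. This proves (b) and the independence of $F$ and $\tilde F$.

For (c), put $r=-\rho$, $\Delta=\rho(\rho+2M)$ and $\varphi=w/\sqrt\Delta$. The equation on the negative axis is
\[
-(\Delta\varphi_\rho)_\rho+\left(L+\frac{2Mm^2\rho^2}{\rho+2M}\right)\varphi=-\kappa^2\frac{\rho^4}{\Delta}\varphi .
\]
With a Neumann condition at $\rho=R$, this is a nonnegative Sturm-Liouville problem with spectrum $[0,\infty)$. Its Weyl function is the value of $-\varphi/(\Delta\varphi_\rho)$ at $R$ for the recessive solution. It has the representation \cite{teschl}
\[
\mathfrak m=\int_0^\infty\frac{d\varrho(k)}{k+\kappa^2},\qquad d\varrho\ge0,\qquad {\rm supp}\,\varrho=[0,\infty),
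\]
and it is finite at $\kappa=0$.

Continuation of $w$ along $|r|=R$ preserves analyticity in the disc. Evaluate the Wronskians of $w$ with $F$ and $\tilde F$ at $r=-R$. Up to tame factors with nonzero limits, $A$ and $B$ then take the form $h_1+h_2\mathfrak m$, with $h_1,h_2$ analytic in $\kappa^2$ and not both identically zero. The claim is clear if $h_2\equiv0$ or if $h_1/h_2$ has a pole. It remains to treat $\mathfrak m-\sum_jc_j(-\kappa^2)^j$, where the series converges.

The moments $\mathfrak m_j=\int k^{-j-1}d\varrho\in(0,\infty]$ outgrow every geometric sequence, since $0\in{\rm supp}\,\varrho$. So there is a first index $j$ with $\mathfrak m_j\ne c_j$, and the difference equals
\[
(-\kappa^2)^j\left[\int\frac{d\varrho(k)}{k^j(k+\kappa^2)}-c_j+O(\kappa^2)\right].
\]
If $\mathfrak m_j<\infty$, the bracket has a nonzero limit. Otherwise its real part tends to $+\infty$ while its modulus is $O(|\kappa|^{-2})$. Both cases give (c).
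\end{proof}

Let $e_1$ be the outgoing gravitational solution, normalized by $K\sim e^{i\sigma r_*}$. Let $e_2$ be the Jost solution of the other scalar channel, which is decaying at $\sigma_1$ and outgoing at $\sigma_2$. Both are analytic in a disc about $\sigma_*$, and
\begin{equation}
{\cal O}={\rm span}(e_1,\ e_2,\ F-X\tilde F).
\end{equation}

Suppose that $e_2$ is not regular at $\sigma_*$. {\it This always holds at $\sigma_2$}, where $e_2$ has positive flux. Since $e_1$ and $F$ have positive flux, no nonzero combination of $e_1,e_2,F$ is regular at $\sigma_*$. The solution space is then ${\cal R}\oplus{\rm span}(e_1,e_2,F)$, with tame projections. Projecting $\tilde F$ gives a regular solution
\begin{equation}
z=\tilde F-sF+\tau_1e_1+\tau_2e_2\label{z}
\end{equation}
with tame coefficients. Its flux vanishes, so at $\sigma_*$
\begin{equation}
(1-|s_*|^2){\cal F}(F)=|\tau_{1*}|^2{\cal F}(e_1)+|\tau_{2*}|^2{\cal F}(e_2).\label{unitary}
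\end{equation}
The solution $z_*$ describes scalar waves that fall from rest at infinity. They are reflected with amplitude $s_*$, where $|s_*|\le1$, and converted into gravitational waves with amplitude $\tau_{1*}$. We call the threshold {\it radiative} if $e_2$ is not regular there and $\tau_{1*}\ne0$. In that case $|s_*|<1$.

The quasinormal frequencies in $\Sigma$ are the roots of $sX=1$. There are none directly above $\sigma_2$, where $X\to0$. The determinant of the system (\ref{match}) is therefore not identically zero. Consequently $y_\sigma$ is meromorphic in the upper half-plane, and across the positive real axis away from the thresholds.

Let $y^0$ be the element of ${\rm span}(e_1,e_2,F)$ that satisfies the second condition in (\ref{match}). It is tame. Pairing it with $z$ shows that its $F$-coefficient is $-{\cal A}$, with ${\cal A}$ as given below. Adding a multiple of $z$ preserves the second condition in (\ref{match}), and the first condition fixes the multiple:
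\begin{equation}
y_\sigma=y^0+\frac{{\cal A}X}{1-sX}\,z,\qquad {\cal A}=\frac{{\cal J}_\sigma(z)}{\varpi(F,\tilde F)}.\label{main}
\end{equation}
This formula is exact, and everything in it except $X$ is tame.

\subsection{Long-Lived Quasinormal Modes}
\label{secmodes}

\begin{theorem}\label{modes}
For every star, every $\ell\ge2$ and each threshold $\sigma_*=m\mp\omega$, there are quasinormal frequencies
\begin{equation}
\sigma^{(n)}=\sigma_*-\frac{M^2m^3}{2n^2}+O\left(\frac{\log n}{n^3}\right),\qquad {\rm Im}\,\sigma^{(n)}\le0,
\end{equation}
for all large integers $n$. If the threshold is radiative and $s_*\ne0$, then
\begin{equation}
{\rm Im}\,\sigma^{(n)}=-\frac{M^2m^3}{2\pi n^3}\ln\frac1{|s_*|}+o(n^{-3}).\label{width}
\end{equation}
\end{theorem}
\begin{proof}
No assumption on $e_2$ is made here. The space spanned by $e_1$, $e_2$ and the whole threshold channel is four-dimensional, and it is analytic in a disc about $\sigma_*$. The space ${\cal R}$ has dimension three, and all solutions form a space of dimension six. Linear algebra over germs of analytic functions thus gives an analytic family $c_1e_1+c_2e_2+w\in{\cal R}$ that is not identically zero. If $w\equiv0$, all nearby frequencies would be quasinormal, which was excluded above.

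Write $w=A\tilde F+BF$ and $s=-B/A$. This agrees with Eq.\ (\ref{z}) when that equation applies. The family lies in ${\cal O}$ when $sX=1$, that is, when
\begin{equation}
\nu+\epsilon(\nu)=n,\qquad \epsilon=\frac{\log s}{2\pi i}.
\end{equation}
By Lemma \ref{lemF}(c), $\epsilon$ is analytic and $O(\log|\nu|)$ in a sector about the positive $\nu$ axis. Cauchy's estimate gives $d\epsilon/d\nu\to0$ in a smaller sector. The map $\nu\mapsto n-\epsilon(\nu)$ is therefore a contraction of the disc $|\nu-n|\le\sqrt n$. Its fixed point is $\nu_n=n+O(\log n)$.

For real $\nu$ the vanishing of the flux gives $|s|\le1$, so ${\rm Im}\,\epsilon\ge0$. Since ${\rm Im}(\nu+\epsilon)$ increases strictly with ${\rm Im}\,\nu$, we have ${\rm Im}\,\nu_n\le0$. Inverting Eq.\ (\ref{nu}) gives the first claim. If $s\to s_*\ne0$, then ${\rm Im}\,\nu_n\to(2\pi)^{-1}\ln|s_*|$, which gives Eq.\ (\ref{width}).
\end{proof}

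\subsection{A Lower Bound on the Signal}

\begin{theorem}\label{lower}
Fix any star and any $\ell\ge2$. For all smooth compactly supported data outside a proper linear subspace,
\begin{equation}
\limsup_{t\to\infty}\ t^{5/6}\left(|H|+|J|+|K|\right)(t,r)>0
\end{equation}
at every $r>r_0$ outside a discrete set. In every spherical shell there are data of the form (\ref{data}) with this property.
\end{theorem}
\begin{proof}
We use $\sigma_*=\sigma_2$, where Eq.\ (\ref{main}) always holds. The excluded subspace is defined by ${\cal A}_*=0$.

For $z_*$, Lemma \ref{lemF}(b) shows that $r^{-1/4}u_-$ is bounded and does not tend to zero. The quantities $\pi_-$, $\bm u_+$ and $\bm u_g$ are bounded. Equation (\ref{bg}) gives $(\phi'/\phi)'\to0$. Hence in Eq.\ (\ref{overlap})
\begin{equation}
r{\cal P}=\frac{m\sigma_*}{2\omega}\,u_-+o(r^{1/4}).\label{Pasym}
\end{equation}
The analytic function ${\cal P}$ therefore vanishes on no interval, and every shell supports an $f$ with ${\cal A}_*\ne0$. Also $\eta\not\equiv0$, so by Eq.\ (\ref{Weq}) the components $H,W,K$ of $z_*$ have only isolated common zeros.

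Fix any other radius. Let $S$ be one of $H,J,K$ whose value $S[z_*]$ there is nonzero. Suppose that ${\cal A}_*\ne0$ and $S(t)=o(t^{-5/6})$. Then $\hat S(\sigma)=S[y_\sigma]$ in the upper half-plane. As $\varepsilon\to0$, Plancherel's theorem gives
\begin{equation}
\fl \int\left|\partial_\sigma\hat S(\sigma+i\varepsilon)\right|^2d\sigma=2\pi\int_0^\infty t^2S^2e^{-2\varepsilon t}dt=o(\varepsilon^{-4/3}).\label{planch}
\end{equation}

Consider the segment ${\rm Im}\,\sigma=\varepsilon$, $\varepsilon^{2/3}\le{\rm Re}\,E\le2\varepsilon^{2/3}$. By Eq.\ (\ref{nu}), ${\rm Im}\,\nu$ lies between two positive constants there. Thus $c\le|X|\le1-c$ and $|\partial_\sigma X|\ge c/\varepsilon$ for some $c>0$. Derivatives of tame functions are only $O(\varepsilon^{-2/3})$, and $|s|\le1+o(1)$. Equation (\ref{main}) then gives $|\partial_\sigma\hat S|\ge c'/\varepsilon$. The segment contributes at least $c'^2\varepsilon^{-4/3}$ to Eq.\ (\ref{planch}), which is a contradiction.
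\end{proof}

If $\sigma_1$ is radiative, Eq.\ (\ref{Pasym}) holds there with $-u_+$ in place of $u_-$. Generic data then have ${\cal A}_*\ne0$ at that threshold too.

\subsection{The Late-Time Waveform}

A detector has a finite bandwidth. For a filter $G\in C_c^\infty(0,\infty)$ and a signal $S$, define
\[
S_G(t)=\frac1{2\pi}\int G(\sigma)\hat S(\sigma)e^{-i\sigma t}d\sigma .
\]
At null infinity $K=-\dot\psi$, so $K$ determines the Zerilli waveform. Define the profile
\begin{equation}
\fl {\cal T}_*(t)=e^{-i\sigma_*t}\sum_{q=1}^\infty q^{1/3}s_*^{q-1}\exp\left[\frac{3i}{2}(2\pi qMm)^{2/3}(mt)^{1/3}\right].
\end{equation}
For $|s_*|<1$ the sum is almost periodic in $t^{1/3}$, with mean square at least one. So ${\cal T}_*$ is bounded and does not tend to zero.

\begin{theorem}\label{tail}
Suppose that each threshold in the support of $G$ is radiative.

{\rm (a)} Let the data be compactly supported, and suppose that $H,J,K,\chi\to0$ as $t\to\infty$ at each $r>r_0$. Then for $S=H,J,K$ at such a radius,
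\begin{eqnarray}
S_G(t)=t^{-5/6}\sum_{\sigma_*}C_*{\cal T}_*(t)+o(t^{-5/6}),\label{law}\\
C_*=\frac{e^{i\pi/4}(\pi\gamma)^{1/3}}{\sqrt{3\pi}}\,G(\sigma_*)\,{\cal A}_*\,S[z_*].\nonumber
\end{eqnarray}
The same formula holds for $K_G$ at future null infinity, with $t$ the retarded time and $S[z_*]$ replaced by $\tau_{1*}$.

{\rm (b)} Let $G$ be supported close to a radiative threshold, with $G(\sigma_*)\ne0$. Send in a purely gravitational pulse with spectrum $G$, so that its profile decays faster than any power. Then the outgoing gravitational waveform has the form (\ref{law}) with $C_*\ne0$. No decay assumption is needed.
\end{theorem}
\begin{proof}
(a) The transform of a function that tends to zero has no pole with ${\rm Im}\,\sigma\ge0$. At such a pole of $y_\sigma$, the leading coefficient would therefore be a solution with $H=W=K=\xi=\eta=0$, which is trivial. So $y_\sigma$ is analytic on the support of $G$ away from the thresholds. Those frequencies contribute $O(t^{-n})$ for every $n$.

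Near a threshold we use Eq.\ (\ref{main}). It is bounded in the closed upper half-plane, since $|s_*|<1$. A compactly supported function whose $j$th derivatives are $O(|E|^{-j})$ has Fourier transform $O(1/t)$: split at $|E|=1/t$ and integrate twice by parts. This applies to $y^0$. It also applies to the second term for $E<0$, where $|X|\le e^{-c/\sqrt{|E|}}$.

For $E>0$, expand in powers of $X$. The remaining contribution is
\[
\frac{e^{-i\sigma_*t}}{2\pi}\sum_{q\ge1}\int_0^\infty a_q(E)\,e^{i(tE+2\pi q\gamma E^{-1/2})}dE .
\]
Here $a_q$ is $G{\cal A}S[z]s^{q-1}e^{2\pi iq(\nu-\gamma E^{-1/2})}$ times a cutoff near $E=0$. By Eq.\ (\ref{nu}) and Cauchy's estimate, $|\partial_E^ja_q|\le C_j\vartheta^qE^{-j}$ for some $\vartheta<1$.

Substitute $E=E_qw$, with $E_q=(\pi q\gamma/t)^{2/3}$. The phase becomes $\Theta_q(w+2w^{-1/2})$, with $\Theta_q=tE_q$. The function $w+2w^{-1/2}$ has one critical point, $w=1$, where its value is $3$ and its second derivative is $3/2$. Apply stationary phase there. Integrate by parts once for small $w$ and twice for large $w$. The $q$th integral is then
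\[
E_q\left[a_q(E_q)\left(\frac{4\pi}{3\Theta_q}\right)^{1/2}e^{3i\Theta_q+i\pi/4}+O(\vartheta^q/\Theta_q)\right],
\]
uniformly in $q$. Now $E_q\Theta_q^{-1/2}=(\pi q\gamma)^{1/3}t^{-5/6}$ and $E_q/\Theta_q=1/t$. Dominated convergence in $q$ gives Eq.\ (\ref{law}).

By Lemma \ref{lemext}, $e^{-i\sigma r_*}K[y_\sigma]$ tends to the $e_1$-coefficient of $y_\sigma$ as $r\to\infty$, uniformly on the support of $G$. The same argument applied to that coefficient gives the statement at null infinity.

(b) Let $e_{\rm in}$ be the incoming gravitational solution, equal to $\bar e_1$ for real $\sigma$. The scattering solution is $e_{\rm in}+y_\sigma\in{\cal R}$ with $y_\sigma\in{\cal O}$. This is problem (\ref{match}) with ${\cal J}_\sigma=-\varpi(\cdot,e_{\rm in})$. It is solvable for all real $\sigma\ne\sigma_*$ near $\sigma_*$, because $|sX|<1$. Equation (\ref{main}) holds with ${\cal J}_\sigma(z)=-\tau_1\varpi(e_1,e_{\rm in})$. The calculation in (a) then gives Eq.\ (\ref{law}), with $C_*$ a nonzero multiple of $\tau_{1*}^2$.
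\end{proof}

\subsection{Conversion into Gravitational Radiation}
\label{secconvert}

\begin{theorem}\label{convert}
For every star there is $\ell_0$ such that the threshold $m-\omega$ is radiative for all $\ell\ge\ell_0$.
\end{theorem}
\begin{proof}
Put $\sigma=m-\omega$ and suppose that the threshold is not radiative. Take the real or imaginary part of $e_2$ or of $z_*$. This gives a real, nonzero, regular solution with $\bm u_g\to0$, $\bm u_-\to0$ and $\bm u_+$ polynomially bounded. We show that no such solution exists for large $\ell$.

Let $\rho=r/\sqrt L$ and $r_1=\delta\sqrt L$. We choose first $\delta$ small, then $\varepsilon$ small, then $\ell$ large. Constants are independent of $\ell$, and $o(1)$ refers to $\ell\to\infty$. Normalize $|\bm u(r_1)|=1$.

\smallskip\noindent{\it Step 1: the solution is growing at $r_1$.}
For $r\le r_1$ we have $b\ge\alpha(0)/\delta$. By Eq.\ (\ref{inner}), the ratio $\zeta=2\bm q\cdot\bm p/|y|^2$ obeys
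\[
\zeta'=2b(1-\zeta^2)+O(1+b/\sqrt L).
\]
At the center $\zeta=2\ell\sqrt L/(L+\ell^2)>1/2$, and $\zeta'>0$ whenever $\zeta=1/2$. Hence $\zeta(r_1)\ge1/2$.

On compact ranges of $\rho\ge\delta$, Eq.\ (\ref{channels}) gives
\begin{equation}
r\left(K,\ b^2W/2\sigma\right)=\sqrt2\,\bm u_g+o(|\bm u_g|).\label{scaled}
\end{equation}
Since $\phi(r_1)=o(1)$, the inequality for $\zeta$ becomes
\begin{equation}
4u_g\pi_g+u_+\pi_++u_-\pi_-\ge c>0\qquad\mbox{at }r=r_1.\label{cone}
\end{equation}

\smallskip\noindent{\it Step 2: uncoupled solutions.}
For $r\ge r_1$ the potentials $Q_j$ differ by $O(1/r)$ from
\[
Q^0_g=\rho^{-2}-\sigma^2,\qquad Q^0_+=\rho^{-2},\qquad Q^0_-=\rho^{-2}+4\omega\sigma .
\]
Let $k_j={\rm Re}\,(Q_j^0)^{1/2}$ and $I_j=\int_{r_1}^rk_j\,dr$. Note that $k_-\ge k_+$ and $k_+-k_g\le\sigma<\kappa_0$.

Let $\bar r_j$ be the radius where $k_j$ has fallen to $\varepsilon/10$, with $\bar r_-=\infty$. Let $\bm g_j$ be the uncoupled solution with data $(1,k_j)$ at $r_1$, and let $g_j$ be its first component. On $[r_1,\bar r_j]$ the potential is positive and slowly varying. The Riccati equation then shows that $g_j$ has logarithmic derivative $k_j+o(1)$, uniformly.

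The second solution $d_j=g_j\int_r^{\bar r_j}g_j^{-2}dr_*$ is positive and decreasing on $[r_1,\bar r_j)$. Its Cauchy data $\bm d_j$ are $O(1/g_j)$ there, and its Wronskian with $g_j$ has modulus one. Beyond $\bar r_j$, differentiating $(|Q_j^0|+\varepsilon^2/100)u^2+\pi^2$ shows that no solution grows at an exponential rate above $\varepsilon/4$. Hence
\begin{equation}
|\bm g_j|\le e^{I_j+\varepsilon r},\qquad |\bm d_j|\le e^{-I_j+\varepsilon r}\qquad(r\ge r_1).\label{gd}
\end{equation}

\smallskip\noindent{\it Step 3: the channel $+$ dominates.}
Write $\bm u_j=A_j\bm g_j+B_j\bm d_j$. The coefficients are $O(1)$ at $r_1$, and $A_g,B_g,A_-$ vanish at infinity. The number ${\cal N}=\sup_{r\ge r_1}|\bm u|e^{-I_+-\varepsilon r}$ is finite. Variation of constants, with Eqs.\ (\ref{Bbound}) and (\ref{gd}), gives
\begin{equation}
\fl |dA_j/dr|\le C{\cal N}e^{I_+-I_j-(\kappa_0-3\varepsilon)r},\qquad |dB_j/dr|\le C{\cal N}e^{I_++I_j-(\kappa_0-3\varepsilon)r}.\label{AB}
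\end{equation}
Integrate $A_g$ and $A_-$ from infinity, using $k_+-k_j\le\sigma<\kappa_0-3\varepsilon$. Integrate the other four coefficients from $r_1$. The result is
\begin{equation}
\bm u=A_+(r_1)\bm g_++\sum_jB_j(r_1)\bm d_j+O\left({\cal N}e^{-\kappa_0r_1/2}e^{I_++\varepsilon r}\right).\label{dom}
\end{equation}
Thus ${\cal N}=O(1)$, and $A_g(r_1)$ and $A_-(r_1)$ are $o(1)$. Each $\bm d_j$ has $u\pi<0$ at $r_1$. Equation (\ref{cone}) therefore keeps $A_+(r_1)$ away from zero, and we may take it positive.

\smallskip\noindent{\it Step 4: the emitted wave does not cancel.}
Write $I_g+I_+-\kappa_0r=\sqrt L\,\Gamma(\rho)$. The function $\Gamma$ is strictly concave and has a negative limiting slope. Its maximum lies where $k_g+k_+=\kappa_0$, which is at $\rho_c=\kappa_0/(m\sigma)<1/\sigma$. Since $k_+=1/\rho$, we have $\Gamma(\rho_c)>0$ for small $\delta$.

Fix a compact interval about $\rho_c$ inside $(\delta,1/\sigma)$, before choosing $\varepsilon$. On this interval Eq.\ (\ref{dom}) gives $\bm u=A_+(r_1)\bm g_++o(|\bm g_+|)$. Up to factors $1+o(1)$ we then have
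\[
\fl \eta=\xi>0,\qquad p_\xi=p_\eta=k_+\xi,\qquad \phi'=-\kappa_0\phi,\qquad \phi''=\kappa_0^2\phi,\qquad D=k_+^2/2,
\]
while $a,v=o(1)$. Insert these in Eqs.\ (\ref{Keq}), (\ref{Weq}) and (\ref{Heq}), and use $\kappa_0^2-\omega\sigma=m\sigma$. The terms by which $dK/dr_*$ and $dW/dr_*$ differ from their vacuum expressions are
\begin{eqnarray}
T_K=2\phi\xi\left[\kappa_0+\frac\omega\sigma(k_++\kappa_0)+o(1)\right]>0,\\
T_W=-4\phi\xi\left[\omega+\frac{\sigma(\kappa_0k_++m\sigma)}{k_+^2}+o(1)\right]<0 .
\end{eqnarray}

By Eq.\ (\ref{scaled}), the two components of $({\cal B}\bm u)_g$ have opposite signs. Both components of $\bm g_g$ are positive. The two terms of the determinant $\det[\bm g_g,({\cal B}\bm u)_g]=-dB_g/dr_*$ therefore have the same sign. So on the interval, $dB_g/dr_*$ has one sign and modulus $\exp[\sqrt L\,(\Gamma+o(1))]$.

Outside the interval, Eq.\ (\ref{AB}) bounds it by $C\exp[\sqrt L\,(\Gamma+3\varepsilon\rho)]$. For small $\varepsilon$ the integral of this bound is exponentially smaller than $\exp[\sqrt L\,\Gamma(\rho_c)]$. Hence $|B_g(\infty)-B_g(r_1)|\to\infty$ as $\ell\to\infty$. This contradicts $B_g(\infty)=0$ and $B_g(r_1)=O(1)$.
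\end{proof}

\section{Conclusion}

The ringdown of a boson star is not exponential. Every multipole $\ell\ge2$ of every ground state star has infinitely many modes with damping rates tending to zero, and generic metric perturbations decay no faster than $t^{-5/6}$. For a Schwarzschild black hole the corresponding rate is $t^{-2\ell-3}$ \cite{price}. By Theorems \ref{tail}(b) and \ref{convert}, every star also turns suitable rapidly decaying gravitational pulses into radiation with an exact $t^{-5/6}$ tail. The carrier frequency of the tail measures $m-\omega$, and its chirp measures $M^2m^3$.

The short signals of Ref.\ \cite{source} are compatible with these results, but they should be read as the prompt part of the waveform. Model 1 of that work has $\omega\approx0.91m$, so the lower series of modes accumulates at a period of about $70/m$. The fits there cover less than a quarter of this period.

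The analysis is linear, and it concerns the free field. Theorems \ref{modes} and \ref{lower} need no further hypothesis for the existence of the modes and for the lower bound, and they include the quadrupole. The exact law (\ref{law}) needs a radiative threshold. This has been proved only at $m-\omega$ and for large $\ell$. For $\ell=2$ it is a condition on the radial equations at a single frequency, which we have not verified. Theorem \ref{tail}(a) also assumes that the perturbation decays at all. The size of the tail relative to the prompt signal, and the time at which nonlinear effects modify it, remain to be determined.

\end{document}
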